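\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Singular continuity for singular potentials]{A short proof of singular continuity for singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jitomirskaya and Yang that a quasiperiodic Schr\"odinger operator with potential $g/f$, where $f$ is analytic and $g$ is Lipschitz, has no eigenvalues in $\{E:L(E)<\delta(\alpha,\theta)\}$. An eigenfunction is paired with an explicit test sequence for the periodic approximant. This needs one summation by parts, and the index $\delta$ comes from the factorization of $z^q-w^q$.
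\end{abstract}

\maketitle

\section{Introduction}

This note concerns the operators on $\ell^2(\Z)$ given by
\begin{equation}\label{model}
(H_{\alpha,\theta}u)_j=u_{j+1}+u_{j-1}+V(\theta+j\alpha)u_j,\qquad V=\frac gf .
\end{equation}
Here $\alpha\in\R\setminus\Q$, the function $f\not\equiv0$ is analytic on $\T=\R/\Z$, $g$ is Lipschitz on $\T$, and $V$ is real. As in \cite{JY}, the poles $\theta_1,\dots,\theta_m$, $m\ge0$, are the zeros of $f$, repeated according to multiplicity; a meromorphic potential is written in lowest terms. The operator is defined for phases $\theta$ outside $\Theta=\bigcup_l(\theta_l+\Z\alpha)$.

Write $p_n/q_n$ for the convergents of $\alpha$ and $\|x\|_{\R/\Z}=\operatorname{dist}(x,\Z)$, and set
\begin{equation}\label{delta}
\delta(\alpha,\theta)=\limsup_{n\to\infty}\frac1{q_n}\Big(\ln q_{n+1}+\sum_{l=1}^m\ln\|q_n(\theta-\theta_l)\|_{\R/\Z}\Big).
\end{equation}
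With $L(E)$ the Lyapunov exponent \eqref{L}, we reprove the following result.

\begin{thm}[Jitomirskaya--Yang \cite{JY}]\label{main}
Let $\theta\notin\Theta$.
\begin{enumerate}
\item No $E$ with $L(E)<\delta(\alpha,\theta)$ is an eigenvalue of $H_{\alpha,\theta}$.
\item If $L(E)>0$ for a.e.\ $E$, or if $V$ is unbounded, then the spectrum of $H_{\alpha,\theta}$ in $\{E:L(E)<\delta(\alpha,\theta)\}$ is purely singular continuous.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} The content of the theorem is part (1). Part (2) adds known criteria for the absence of absolutely continuous spectrum \cite{LS,SS}. Unbounded $V$ is the case $m>0$ of \cite{JY}, where a pole is really present. In that case $L>0$ a.e.\ by \cite{SS} and Kotani theory (see \cite{PF}), but we will not need this.

\medskip

The exclusion of eigenvalues by periodic approximation goes back to Gordon \cite{G} and Avron--Simon \cite{AS}. When $m=0$, the index is $\beta(\alpha)=\limsup q_n^{-1}\ln q_{n+1}$, and the threshold $L(E)<\beta(\alpha)$ was reached by Avila, You and Zhou \cite{AYZ} in their work on the almost Mathieu operator. Jitomirskaya and Liu \cite{JL} introduced $\delta$ for the Maryland model $V(x)=\lambda\tan\pi x$. They proved Theorem \ref{main} for that model, and showed that it is sharp there: the spectrum is pure point where $L(E)>\delta(\alpha,\theta)$.

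The proof in \cite{JY} first bounds $\prod_{0\le j<q_n}|f(\theta+j\alpha)|$ from below. For each pole, the nearest point of the orbit is estimated separately, and the other points are handled by a trigonometric product estimate of Avila and Jitomirskaya \cite{AJ}. This bound enters two telescoping estimates for transfer matrices, which are followed by Gordon's dichotomy on the size of the trace. Yang and Zhang \cite{YZ} extended the theorem along the same route. Two later proofs streamline the Gordon step. Jitomirskaya and Kachkovskiy \cite{JK} treat potentials of semi-bounded variation for a.e.\ phase, and Liu \cite{Liu} treats bounded potentials by means of Wronskians. Both retain the telescoping, and neither yields the condition \eqref{delta} at a given phase when there are poles.

We make two changes. First, we work on the rational orbit $\theta+jp_n/q_n$. There the product of the values of $f$ is known exactly, so no lower bound has to be proved. Second, we pair the eigenfunction with one finitely supported sequence. This scalar identity replaces the telescoping estimates, the inverse matrices and the trace dichotomy. The proof of part (1) is given in full. Beyond the definition of $L$, it uses only the equidistribution of irrational rotations and the inequality
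\begin{equation}\label{cf}
|\alpha-p_n/q_n|\le 1/(q_nq_{n+1}).
\end{equation}

Several ingredients are borrowed. The regularization $D=fA$ below is that of \cite{JY}. As in \cite{AYZ,JY}, the sharp threshold comes from letting the errors multiply the bounded eigenfunction rather than a second transfer matrix. For an exactly $q$-periodic potential, the relation $u_{k+q}+u_{k-q}=tu_k$ is the Cayley--Hamilton identity behind Gordon's lemma (see e.g.\ \cite{Sei}), and its operator form is the ``magic formula'' of \cite{DKS}. Our test sequence is a multiple of a finite-volume Green's function, written in the usual way through determinants.

\section{Preliminaries: cocycle, uniform upper bound}

Dividing $f$ and $g$ by a common analytic function without zeros on $\T$, we arrange that
\begin{equation}\label{f}
f(x)=\prod_{l=1}^m\big(e^{2\pi ix}-e^{2\pi i\theta_l}\big).
\end{equation}
The function $g$ is still Lipschitz, though it may now be complex. Fix $E$ and put
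\[
A(x)=\begin{pmatrix}E-V(x)&-1\\1&0\end{pmatrix},\qquad D(x)=f(x)A(x).
\]
Then $\det A=1$, and $D$ extends continuously to $\T$. For a frequency $\omega$ write $D^\omega_N(x)=D(x+(N-1)\omega)\cdots D(x)$, and define $A^\omega_N$ in the same way. Since $\int_\T\ln|f|=0$, the Lyapunov exponent is
\begin{equation}\label{L}
L(E)=\lim_{N\to\infty}\frac1N\int_\T\ln\|A_N^\alpha\|\,dx=\lim_{N\to\infty}\frac1N\int_\T\ln\|D_N^\alpha\|\,dx\ \ge 0 .
\end{equation}
Below, $C$ denotes constants that do not depend on $n$ or on lattice sites.

The next lemma is the standard bound of Furman \cite{F}, in a form that is stable in the frequency (cf.\ \cite{JM}). We include the proof.

\begin{lemma}\label{upper}
If $\Lambda>L(E)$, then $\|D_s^\omega(x)\|\le Ce^{\Lambda s}$ for all $x\in\T$, all $s\ge0$ and all $\omega$ in a neighborhood of $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{L}, we can choose $N$ and then $\eta>0$ so that the continuous function $\phi=\ln(\|D_N^\alpha\|+\eta)$ has $\int\phi<\Lambda N$. As $N\alpha$ is irrational, for large $K$ and all $x$,
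\[
\ln\|D^\alpha_{KN}(x)\|\le\sum_{j=0}^{K-1}\phi(x+jN\alpha)<\Lambda KN .
\]
Fix such a $K$. By continuity, $\max_x\|D^\omega_{KN}(x)\|<e^{\Lambda KN}$ for all $\omega$ near $\alpha$. Now split $D^\omega_s$ into blocks of length $KN$ and fewer than $KN$ remaining factors.
\end{proof}

\section{Absence of point spectrum}

The theorem follows from two scalar relations, which are proved in Section \ref{last}.

\begin{lemma}\label{three}
Let $L(E)<\delta(\alpha,\theta)$, and let $u$ be a bounded solution of $H_{\alpha,\theta}u=Eu$. Fix $k\in\Z$. Then, as $q\to\infty$ along a subsequence of $(q_n)$, there are numbers $t=t(q)$ with
\begin{equation}\label{two}
u_{k+q}+u_{k-q}=t\,u_k+o(1),\qquad u_{k+2q}+u_k=t\,u_{k+q}+o(1).
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

(1) Let $u\in\ell^2(\Z)$ solve $H_{\alpha,\theta}u=Eu$, with $L(E)<\delta(\alpha,\theta)$. Multiply the first relation in \eqref{two} by $u_{k+q}$ and the second by $u_k$, and subtract:
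\[
u_k^2=u_{k+q}(u_{k+q}+u_{k-q})-u_ku_{k+2q}+o(1).
\]
The right side tends to $0$. So $u_k=0$, and $k$ was arbitrary.

\smallskip

(2) It remains to exclude absolutely continuous spectrum, which is standard. We use the following theorem of Last and Simon \cite[Theorem 1.2]{LS}. For a discrete Schr\"odinger operator on a half-line and any sequence of finite intervals in that half-line, the absolutely continuous part of the spectral measure is supported on the energies for which the norms of the transfer matrices across these intervals have finite lower limit.

Now $H_{\alpha,\theta}$ is a rank two perturbation of the direct sum of its half-line restrictions. So it suffices to find, in each half-line, intervals across which the norms tend to infinity for a.e.\ $E$. Both half-orbits of $\theta$ are dense. If $V$ is unbounded, take single sites along which $|V|\to\infty$; this is the result of \cite{SS}. If $L>0$ a.e., the theorems of Kingman and Fubini give $y\notin\Theta$ with $\|A^\alpha_N(y)\|\to\infty$ for a.e.\ $E$. Take intervals $[k_N,k_N+N)$ with $\theta+k_N\alpha$ so close to $y$ that $\|A_N^\alpha(\theta+k_N\alpha)-A_N^\alpha(y)\|\le1$ for all $|E|\le N$. \qed

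\section{Key lemmas}

Write $p/q=p_n/q_n$, and set
\[
x_j=\theta+\frac{jp}{q},\qquad \Pi=\prod_{j=0}^{q-1}|f(x_j)| .
\]

\begin{lemma}\label{product}
$\Pi=\prod_{l=1}^m2|\sin\pi q(\theta-\theta_l)|\ge\prod_{l=1}^m\|q(\theta-\theta_l)\|_{\R/\Z}$.
\end{lemma}

\begin{proof}
Since $p$ and $q$ are coprime, $\prod_{j=0}^{q-1}(z-e^{2\pi ix_j})=z^q-e^{2\pi iq\theta}$. Put $z=e^{2\pi i\theta_l}$ and use \eqref{f}.
\end{proof}

When $\Pi>0$, let $\widetilde H$ be the Schr\"odinger operator with the $q$-periodic potential $V(x_j)$. Let $\one_k$ denote the unit vector at the site $k$.

\begin{lemma}\label{test}
Let $\Lambda>L(E)$, let $n$ be large, and suppose $\Pi>0$. For each $k\in\Z$ there are a sequence $\psi$, supported in $|j-k|<q$, and a number $t_k$, with $t_{k+q}=t_k$, such that
\begin{equation}\label{psi}
(\widetilde H-E)\psi=\one_{k+q}+\one_{k-q}-t_k\one_k,\qquad
|\psi_j|\le Ce^{\Lambda q}\,\frac{|f(x_j)|}{\Pi}.
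\end{equation}
\end{lemma}

\begin{proof}
For $a<b$, let $T(a,b)=A(x_{b-1})\cdots A(x_{a+1})$ and let $P(a,b)$ be its upper left entry. This entry is the determinant of $E-\widetilde H$ restricted to the sites strictly between $a$ and $b$, with $P(a,a+1)=1$. Put $P(a,a)=0$. Expanding along the last or the first row shows that $P(a,\cdot)$ satisfies the equation $\widetilde Hv=Ev$ at every site $j>a$, and $P(\cdot,b)$ satisfies it at every site $j<b$. Define
\[
\psi_j=\begin{cases}
P(k-q,j),& k-q\le j\le k,\\
P(j,k+q),& k\le j\le k+q,\\
0,&\text{otherwise.}
\end{cases}
\]
The two formulas agree at $j=k$ by periodicity. Thus $(\widetilde H-E)\psi$ vanishes except at $k\pm q$, where it equals $1$, and at $k$, where we call its value $-t_k$. Replacing $k$ by $k+q$ translates $\psi$ by a period, so $t_{k+q}=t_k$.

For the bound, let $a<j<b$ with $b-a=q+1$. Together, $T(a,j)$ and $T(j,b)$ use every site of one period except $j$. Writing $A=D/f$ and applying Lemma \ref{upper} with $\omega=p/q$, we get
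\[
\|T(a,j)\|\,\|T(j,b)\|\le Ce^{\Lambda q}\,|f(x_j)|/\Pi .
\]
Both matrices have determinant one, hence norm at least one, so each of the two norms obeys this bound. Take $(a,b)=(k-q,k+1)$ if $k-q<j\le k$, and $(a,b)=(k-1,k+q)$ if $k\le j<k+q$.
\end{proof}

\section{Proof of Lemma \ref{three}}\label{last}

Choose $L(E)<\Lambda<\Lambda'<\delta(\alpha,\theta)$. By \eqref{delta} and Lemma \ref{product},
\[
q_{n+1}\Pi\ge e^{\Lambda'q}
\]
for infinitely many $n$. We keep only these $n$; in particular $\Pi>0$. Put $r=(\widetilde H-E)u$. For each $j$, the function
\[
x\longmapsto f(x)(u_{j+1}+u_{j-1}-Eu_j)+g(x)u_j
\]
vanishes at $\theta+j\alpha$ and equals $f(x_j)r_j$ at $x_j$. Since $u$ is bounded, its Lipschitz constant is bounded independently of $j$. So \eqref{cf} gives
\[
|f(x_j)r_j|\le C/q_{n+1},\qquad |j|\le3q .
\]
Now pair $u$ with the identity in \eqref{psi}. As $\widetilde H$ is symmetric and $\psi$ has finite support, for $|k|\le 2q$ we obtain
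\[
|u_{k+q}+u_{k-q}-t_ku_k|=\Big|\sum_{|j-k|<q}\psi_jr_j\Big|
\le\frac{Cq\,e^{\Lambda q}}{q_{n+1}\Pi}\le Cq\,e^{-(\Lambda'-\Lambda)q}\longrightarrow0 .
\]
For fixed $k$ and large $q$, this applies at both $k$ and $k+q$. Since $t_{k+q}=t_k$, these are the two relations \eqref{two}. \qed

\end{document}
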